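# Index, ends and rigidity of free boundary minimal hypersurfaces outside a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Mendes proved that a stable free boundary minimal hypersurface outside the unit ball of $\mathbb R^{n+1}$ is catenoidal if its ends are regular, embedded and parallel. We remove all three hypotheses for $3\le n\le5$. In every dimension we show that one regular end suffices. The unconditional statement fails for $n=2$ and for $n\ge7$. The main tool is a linear lower bound for the Morse index in terms of the number of ends, valid in all dimensions with no assumption on the asymptotic geometry. This answers a question of Mazet and Mendes.

## 1. Introduction

Let $n\ge2$ and let $\mathbb B\subset\mathbb R^{n+1}$ be the open unit ball. Following [MM], an *exterior free boundary minimal hypersurface* (exterior FBMH) is a proper two-sided minimal immersion $x:\Sigma^n\to\mathbb R^{n+1}\setminus\mathbb B$ that meets $\partial\mathbb B$ orthogonally along $\partial\Sigma=x^{-1}(\partial\mathbb B)$. We take $\Sigma$ connected and $\partial\Sigma\neq\emptyset$. Then $\partial\Sigma$ is compact, and $\Sigma$ is noncompact by the maximum principle.

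The index $\operatorname{Ind}\Sigma$ is the supremum of the dimensions of subspaces of $C_c^\infty(\Sigma)$ on which
$$Q(u)=\int_\Sigma\big(|\nabla u|^2-|A|^2u^2\big)+\int_{\partial\Sigma}u^2$$
is negative definite. Compact supports may meet $\partial\Sigma$, both here and in the compactly supported de Rham cohomology $H^1_c(\Sigma)$. We call $\Sigma$ *stable* if $\operatorname{Ind}\Sigma=0$. It has *Euclidean volume growth* if $|\{|x|<R\}|\le CR^n$ for all $R$.

An end is *regular* if, after an isometry, it is the graph over the exterior of a ball in $\mathbb R^n$ of a function with bounded gradient of the form
$$c_0+c_1|X|^{2-n}+\langle c_2,X\rangle|X|^{-n}+O(|X|^{-n}).$$
For $n=2$, replace $|X|^{2-n}$ by $\log|X|$.

The rotationally symmetric exterior FBMH are called *catenoidal*. They form a family $\mathcal C_\alpha$, $0\le\alpha<\pi/2$, and $\mathcal C_\alpha$ is stable exactly when $\alpha$ is at most a threshold $\bar\alpha_n$ [MM, §4].

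### Previous results

The best classification results I know of are the following.

**Theorem (Mazet–Mendes [MM]).** *An exterior FBMH is catenoidal in each of these cases:*

1. *it is stable and all its ends are regular, embedded and parallel;*
2. *it has exactly one end, and that end is regular.*

They also note, following Tysk, that for $3\le n\le6$ the ends are regular if one assumes both finite index and Euclidean volume growth. They ask whether the index controls the number of ends, and point to the positive boundary term in $Q$ as the obstacle.

For hypersurfaces without boundary, stability implies one end [CSZ], and the harmonic form method of Ros [R] and Savo [Sa] bounds the topology by the index; see [Li]. The free boundary versions of that method assume a mean convex domain. See [ACS] for the compact case and the recent papers [CMS, BM] for noncompact surfaces. Cavalcante, Mendes and dos Santos [CMS] observe that such estimates fail outside a union of several balls.

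Outside a single ball, the topology is not restricted a priori. A recent preprint of Kozyrev [K] constructs embedded examples in $\mathbb R^3$ of every finite topological type with at least two ends.

### New results

**Theorem 1.** *Let $\Sigma^n$, $n\ge2$, be an exterior FBMH with $k\le\infty$ ends. Then*
$$\operatorname{Ind}\Sigma\ \ge\ \frac{2}{n(n+1)}\dim H^1_c(\Sigma)\ \ge\ \frac{2}{n(n+1)}(k-1).$$
*If $n=2$ and $\Sigma$ has genus $\gamma$ and $b$ boundary components, then $\operatorname{Ind}\Sigma\ge\frac13(2\gamma+b+k-2)$.*

**Theorem 2.** *A stable exterior FBMH $\Sigma^n$ has exactly one end, and is an annulus if $n=2$. It is catenoidal in each of the following cases:*

* *(a) $3\le n\le5$, with no further hypothesis;*
* *(b) $n=6$ and $\Sigma$ has Euclidean volume growth;*
* *(c) $n\ge2$ and at least one end of $\Sigma$ is regular.*

**Theorem 3.** *Let $\Sigma^n$ be an exterior FBMH of finite index. Suppose that $3\le n\le5$, or that $n=6$ and $\Sigma$ has Euclidean volume growth. Then all ends of $\Sigma$ are regular, and*
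$$|\partial\Sigma|\ \le\ n\sup_R\frac{|\{|x|<R\}|}{R^n}\ \le\ |\mathbb S^{n-1}|\Big(1+\frac{n(n+1)}2\operatorname{Ind}\Sigma\Big).$$

**Proposition 4.** *For $n=2$ and for every $n\ge7$ there are stable exterior FBMH whose image is not catenoidal.*

Thus the question whether stability alone implies that $\Sigma$ is catenoidal is settled for every $n\ne6$. I have not been able to remove the volume hypothesis for $n=6$. The stable Bernstein theorem in $\mathbb R^7$ [HLW] is stated for hypersurfaces without boundary and is not used here.

The new idea is in §2. The usual test functions are the coordinates of $Y\wedge N$, where $Y$ is a harmonic field and $N$ is the unit normal. Outside a ball they produce the boundary term $+2\int_{\partial\Sigma}|Y|^2$, which has the wrong sign. We first reflect $Y\wedge N$ in the hyperplane $x^\perp$. This leads to an exact identity with boundary term $-2\int_{\partial\Sigma}|Y|^2$. Its interior term is also nonpositive if we use forms that are harmonic for the weight $|x|^2$.

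### Notation

Write $r=|x|$, and let $D$ be the Euclidean derivative, with $D_vN=-Av$. Decompose
$$\zeta:=x/r^2=\xi+sN,\qquad \xi=\nabla\log r,\qquad |\xi|^2+s^2=r^{-2}.$$
Since $\nabla x^\top=I+\langle x,N\rangle A$, we have $\operatorname{div}x^\top=n$ and
$$\nabla\xi=r^{-2}I+sA-2\,\xi\otimes\xi,\qquad \operatorname{div}\xi=(n-2)|\xi|^2+ns^2. \tag{1}$$
On $\partial\Sigma$ the outward conormal is $\nu=-x=-\xi$. We identify vectors with one-forms, and declare $\{e_i\wedge e_j\}_{i<j}$ orthonormal whenever $\{e_i\}$ is.

We will use the monotonicity formula [MM, §2]:
$$\frac{|\{r<R\}|}{R^n}=(1-R^{-n})\frac{|\partial\Sigma|}n+\int_{\{r<R\}}\frac{\langle x,N\rangle^2}{r^{n+2}}. \tag{2}$$
It follows from the divergence theorem. Hence for $R\le R'$ it also holds on any union of components of $\{r<R'\}$ that contains $\partial\Sigma$.

## 2. The reflection identity

Let $SV=V-2\langle\zeta,V\rangle x$ be the reflection of $\mathbb R^{n+1}$ in $x^\perp$. For a tangent field $Y$ on $\Sigma$, define
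$$\Phi_Y=SY\wedge SN:\Sigma\to\Lambda^2\mathbb R^{n+1}.$$
Then $|\Phi_Y|=|Y|$. Let $Q(\Phi_Y)$ denote the sum of $Q$ over the $n(n+1)/2$ coordinates of $\Phi_Y$ in a fixed orthonormal basis.

**Proposition 5.** *If $Y$ is smooth, compactly supported, and tangent to $\partial\Sigma$ along $\partial\Sigma$, then*
$$Q(\Phi_Y)=\int_\Sigma\Big((\operatorname{div}Y)^2+|dY-4\,\xi\wedge Y|^2-4n|\xi\wedge Y|^2\Big)-2\int_{\partial\Sigma}|Y|^2. \tag{3}$$

*Proof.* For any $V:\Sigma\to\mathbb R^{n+1}$ and any tangent vector $v$, differentiation gives
$$S\,D_v(SV)=D_vV+2\langle v,V\rangle\zeta-2\langle\zeta,V\rangle v.$$
For $V=N$ the right side is $-(A+2sI)v$. For $V=Y$ its tangential part is
$$T(v)=\nabla_vY+2\langle v,Y\rangle\xi-2\langle\xi,Y\rangle v.$$
So $D_v\Phi_Y$ is the image, under the isometry $\Lambda^2S$, of
$$T(v)\wedge N-Y\wedge(A+2sI)v.$$
These two terms are orthogonal. Therefore
$$|D\Phi_Y|^2=|T|^2+|A+2sI|^2|Y|^2-|(A+2sI)Y|^2.$$
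Expanding, and using $\operatorname{tr}A=0$, we obtain
$$\begin{aligned}|D\Phi_Y|^2-|A|^2|Y|^2={}&|\nabla Y|^2-|AY|^2+4\langle\nabla_YY,\xi\rangle-4\langle\xi,Y\rangle\operatorname{div}Y+4|\xi|^2|Y|^2\\&+4(n-2)\langle\xi,Y\rangle^2-4s\langle AY,Y\rangle+4(n-1)s^2|Y|^2.\end{aligned} \tag{4}$$

The Ricci identity, the Gauss equation $\operatorname{Ric}=-A^2$, and (1) give three divergence formulas:
$$\begin{aligned}
\operatorname{div}\big(\nabla_YY-(\operatorname{div}Y)Y\big)&=|\nabla Y|^2-|dY|^2-(\operatorname{div}Y)^2-|AY|^2,\\
\operatorname{div}(|Y|^2\xi)&=2\langle\nabla_\xi Y,Y\rangle+\big((n-2)|\xi|^2+ns^2\big)|Y|^2,\\
\operatorname{div}(\langle\xi,Y\rangle Y)&=\langle\xi,Y\rangle\operatorname{div}Y+\langle\nabla_YY,\xi\rangle+(|\xi|^2+s^2)|Y|^2\\&\qquad+s\langle AY,Y\rangle-2\langle\xi,Y\rangle^2.
\end{aligned}$$
Set
$$Z=\nabla_YY-(\operatorname{div}Y)Y+4|Y|^2\xi-4\langle\xi,Y\rangle Y$$
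and subtract $\operatorname{div}Z$ from (4). On the right, every term containing $A$ or $s$ cancels. Since $\langle\nabla_\xi Y,Y\rangle-\langle\nabla_YY,\xi\rangle=\langle dY,\xi\wedge Y\rangle$, what remains is
$$(\operatorname{div}Y)^2+|dY|^2-8\langle dY,\xi\wedge Y\rangle+(16-4n)|\xi\wedge Y|^2.$$
This is the interior integrand in (3).

On $\partial\Sigma$ we have $\langle Y,x\rangle=0$. Differentiating along $Y$ gives $\langle\nabla_YY,\nu\rangle=|Y|^2$. Hence $\langle Z,\nu\rangle=|Y|^2-4|Y|^2=-3|Y|^2$. Adding the boundary term $\int_{\partial\Sigma}|Y|^2$ of $Q$ proves (3). ∎

## 3. Proof of Theorem 1

Let $\mathcal H$ be the space of smooth one-forms $\omega$ on $\Sigma$ such that
$$d\omega=0,\qquad \operatorname{div}(r^2\omega)=0,\qquad \omega(\nu)=0\ \text{ on }\partial\Sigma,\qquad \int_\Sigma r^2|\omega|^2<\infty.$$

**Lemma 6.** $\dim\mathcal H\ge\dim H^1_c(\Sigma)$.

*Proof.* For $f\in C_c^\infty(\Sigma)$, integrating $\operatorname{div}(f^2x^\top)$ gives
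$$n\int_\Sigma f^2+\int_{\partial\Sigma}f^2=-2\int_\Sigma f\langle x,\nabla f\rangle.$$
Hence $\|f\|_{L^2}\le\frac2n\|r\nabla f\|_{L^2}$. So the completion $W$ of $C_c^\infty(\Sigma)$ in the norm $\|r\nabla f\|_{L^2}$ embeds in $W^{1,2}(\Sigma)$.

Let $\eta$ be a closed, compactly supported one-form. By the Riesz theorem there is a unique $f\in W$ such that $\omega=\eta+df$ satisfies $\int r^2\langle\omega,d\phi\rangle=0$ for all $\phi\in W$. Regularity for the Neumann problem gives $\omega\in\mathcal H$. The map $\eta\mapsto\omega$ is linear and vanishes on $dC_c^\infty(\Sigma)$.

Suppose $\omega=0$. Then $f\in L^2$ is locally constant outside a smooth compact domain. The complement of this domain has finitely many components. Each unbounded one has infinite volume, by interior monotonicity, so $f$ vanishes on it. Thus $f$ has compact support and $[\eta]=[-df]=0$. The induced map $H^1_c(\Sigma)\to\mathcal H$ is therefore injective. ∎

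**Lemma 7.** *Let $\Omega\subset\Sigma$ be a compact connected smooth domain with $\partial\Omega=\partial\Sigma\sqcup\Gamma_1\sqcup\dots\sqcup\Gamma_\ell$, where the $\Gamma_i$ are connected. If $\Sigma\setminus\Omega$ has no bounded component, then $\ell\le1+\dim H^1_c(\Sigma)$. In particular $k\le1+\dim H^1_c(\Sigma)$.*

*Proof.* On a thin collar of $\Gamma_j$, take a function that increases from $0$ to $1$ in the outward direction and is constant near both edges. Its differential extends by zero to a closed, compactly supported form $\eta_j$.

For each $i\ge2$ there is a proper curve $c_i:\mathbb R\to\Sigma$ that enters $\Omega$ through $\Gamma_1$, leaves through $\Gamma_i$, and has no other crossings. Then $\int_{c_i}\eta_j=\delta_{ij}$ for $i,j\ge2$. Integration over $c_i$ vanishes on $dC_c^\infty(\Sigma)$, so $[\eta_2],\dots,[\eta_\ell]$ are independent.

Such domains exhaust $\Sigma$, and $\Sigma\setminus\Omega$ has at most $\ell$ components. This gives the bound on $k$. ∎

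*Proof of Theorem 1.* Given $\omega\in\mathcal H$, put $Y=r^2\omega$. Then $Y$ is tangent to $\partial\Sigma$, and
$$\operatorname{div}Y=0,\qquad dY=2\,\xi\wedge Y,\qquad |Y|/r\in L^2.$$
Let $\phi_R=\chi(r/R)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By properness, $\phi_R$ has compact support. For $R>1$, identity (3) gives
$$\begin{aligned}Q(\Phi_{\phi_RY})={}&\int_\Sigma\Big(|\nabla\phi_R|^2|Y|^2-4\phi_R\langle\nabla\phi_R\wedge Y,\xi\wedge Y\rangle\Big)\\&-4(n-1)\int_\Sigma\phi_R^2|\xi\wedge Y|^2-2\int_{\partial\Sigma}|Y|^2.\end{aligned}$$
The first integral is at most $C\int_{\{r\ge R\}}|Y|^2/r^2$ in absolute value, so it tends to $0$. Hence
$$\lim_{R\to\infty}Q(\Phi_{\phi_RY})=-4(n-1)\int_\Sigma|x^\top\wedge\omega|^2-2\int_{\partial\Sigma}|\omega|^2. \tag{5}$$

The right side of (5) is negative definite on $\mathcal H$. Indeed, if it vanishes, then $\omega=0$ along $\partial\Sigma$. Near a boundary point we then have $\omega=dh$, where $h$ solves $\operatorname{div}(r^2\nabla h)=0$ with zero Cauchy data. Unique continuation and connectedness give $\omega\equiv0$.

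Let $\mathcal V\subset\mathcal H$ be finite-dimensional. By (5), for some large $R$ the quadratic form $\omega\mapsto Q(\Phi_{\phi_Rr^2\omega})$ is negative definite on $\mathcal V$. Let $F\subset C_c^\infty(\Sigma)$ be the finite-dimensional space spanned by the coordinates of the maps $\Phi_{\phi_Rr^2\omega}$, $\omega\in\mathcal V$. Then $Q\ge0$ on a subspace $F_+\subset F$ of codimension at most $\operatorname{Ind}\Sigma$.

Requiring all coordinates of $\Phi_{\phi_Rr^2\omega}$ to lie in $F_+$ imposes at most $\frac{n(n+1)}2\operatorname{Ind}\Sigma$ linear conditions on $\omega\in\mathcal V$. These conditions force $\omega=0$. Therefore
$$\dim\mathcal H\le\tfrac{n(n+1)}2\operatorname{Ind}\Sigma,$$
and Lemmas 6 and 7 give the first assertion.

For $n=2$, Poincaré–Lefschetz duality gives $H^1_c(\Sigma)\cong H_1(\Sigma,\partial\Sigma;\mathbb R)$. This space has dimension $2\gamma+b+k-2$, which is infinite if the topology is infinite. ∎

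## 4. Volume growth for $3\le n\le5$

**Proposition 8.** *If $3\le n\le5$, an exterior FBMH of finite index has Euclidean volume growth.*

We use the conformal $\mu$-bubble method of Chodosh–Li [CL1], Chodosh–Li–Minter–Stryker [CLMS] and Mazet [M]. Steps 1 and 2 follow those papers, with slightly different constants. We include them because the theorems there concern hypersurfaces without boundary. In Step 3, Theorem 1 supplies the topological control.

We need the following result of Antonelli and Xu [AX]. Let $\Gamma$ be a closed connected Riemannian manifold of dimension $m\ge3$, and let $\rho_\Gamma$ be the smallest eigenvalue of its Ricci tensor. *If*
$$\lambda_1\Big(-\tfrac{m-1}{m-2}\Delta+\rho_\Gamma\Big)\ge(m-1)\kappa>0,$$
*then $|\Gamma|\le\kappa^{-m/2}|\mathbb S^m|$.*

*Proof of Proposition 8.* Since the index is finite, $Q\ge0$ on functions supported in $\{r>R_0\}$ for some $R_0>1$. By the exhaustion argument of [FS], there is $u>0$ on that set with $\Delta u+|A|^2u=0$.

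**Step 1: curvature of $\tilde g=r^{-2}g$.** In Steps 1 and 2, intrinsic quantities refer to $\tilde g$. Put
$$t=\log r,\qquad \tau=dt,\qquad \sigma=\langle x,N\rangle/r,\qquad \mathsf A=rA,$$
with $\mathsf A$ regarded as an endomorphism. Then $|\tau|^2+\sigma^2=1$. By (1) and the conformal change formulas, in an orthonormal frame,
$$\begin{aligned}K_{ij}&=1+\sigma^2-\tau_i^2-\tau_j^2+\sigma(\mathsf A_{ii}+\mathsf A_{jj})+\mathsf A_{ii}\mathsf A_{jj}-\mathsf A_{ij}^2,\\ \operatorname{Ric}_{ii}&=(n-2)(1-\tau_i^2)+n\sigma^2+(n-2)\sigma\mathsf A_{ii}-|\mathsf Ae_i|^2.\end{aligned}$$
Also, $v=r^{(n-2)/2}u$ satisfies $-\Delta v=Vv$, where
$$V=|\mathsf A|^2-\tfrac{(n-2)^2}4-\tfrac{n^2-4}4\sigma^2.$$

Fix the following constants.

| $n$ | $a$ | $\lambda$ | $\delta=\lambda(n-2)-a(n-2)^2/4$ | $c$ |
|---|---|---|---|---|
| 3 | 1 | 1 | 3/4 | 3/4 |
| 4 | 1 | 1 | 1 | 1/2 |
| 5 | 11/10 | 14/15 | 13/40 | 13/45 |

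We claim that, in every orthonormal frame,
$$aV+\operatorname{Ric}_{11}+\lambda(\operatorname{Ric}_{22}-K_{12})\ge\delta. \tag{6}$$
Write $p=\mathsf A_{11}$ and $q=\mathsf A_{22}$. We make three estimates on the left side.

* The squares of off-diagonal entries of $\mathsf A$ have nonnegative coefficients, and we drop them.
* Since $\operatorname{tr}\mathsf A=0$, we have $\sum_{i\ge3}\mathsf A_{ii}^2\ge(p+q)^2/(n-2)$.
* The terms in $\tau$ are $-(n-2-\lambda)\tau_1^2-\lambda(n-3)\tau_2^2$. Since $\lambda\le1$, their sum is at least $-(n-2-\lambda)(1-\sigma^2)$.

So the left side of (6) is at least $\delta+P$, where
$$\begin{aligned}P={}&a\Big(p^2+q^2+\frac{(p+q)^2}{n-2}\Big)-p^2-\lambda q^2-\lambda pq+\sigma\big((n-2-\lambda)p+\lambda(n-3)q\big)\\&+\Big(2n-2+\lambda(n-2)-a\frac{n^2-4}4\Big)\sigma^2.\end{aligned}$$
For $n=3$, $P=p^2+pq+q^2+\frac{15}4\sigma^2$. For $n=4$, $P=\frac12(p+\sigma)^2+\frac12(q+\sigma)^2+4\sigma^2$. For $n=5$, minimizing over $p$ and $q$ gives
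$$15P=7p^2+8q^2-3pq+31p\sigma+28q\sigma+\tfrac{603}8\sigma^2\ge\Big(\tfrac{603}8-\tfrac{3156}{43}\Big)\sigma^2\ge0.$$
This proves (6).

Next let $B$ be a symmetric endomorphism of $\mathbb R^{n-1}$ with trace $H$, and let $e$ be a unit vector. With $y=\langle Be,e\rangle$ and $z=H-y$, we have
$$|B|^2+\lambda\big(H\langle Be,e\rangle-|Be|^2\big)\ge y^2+\lambda yz+\frac{z^2}{n-2}\ge cH^2. \tag{7}$$
The last step is minimization subject to $y+z=H$. In each case $4c>a$. So there is $\varepsilon>0$ such that
$$cH^2+Hw+w^2/a\ge\varepsilon(H+w)^2\qquad\text{for all }H,w\in\mathbb R. \tag{8}$$

**Step 2: $\mu$-bubbles.** Put $L=\pi/\sqrt{2\delta\varepsilon}$. Choose $t_0>L+\log R_0$ so that $t_0$ and $t_0\pm L$ are regular values of $t$. On the precompact set $M=\{|t-t_0|<L\}$ define
$$\psi=a\log v,\qquad h=-\sqrt{\delta/(2\varepsilon)}\,\tan\big(\sqrt{\delta\varepsilon/2}\,(t-t_0)\big).$$
Then $|\nabla h|\le\delta/2+\varepsilon h^2$, and $h\to\pm\infty$ as $t\to t_0\mp L$.

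Let $\Omega_0=\{t<t_0\}$. By the existence theorem for $\mu$-bubbles [CL2, §3], the functional
$$\int_{\partial^*\Omega\cap M}e^\psi-\int_M(\chi_\Omega-\chi_{\Omega_0})he^\psi$$
has a minimizer $\Omega$ among sets with $\Omega\triangle\Omega_0\Subset M$. Moreover $\partial\Omega\cap M$ is a smooth closed hypersurface.

Let $\Gamma$ be one of its components, with outward normal $e_1$, second fundamental form $B$ and mean curvature $H$. A subscript $1$ on a function denotes its derivative along $e_1$. The first variation gives $H+\psi_1=h$. The second variation gives, for all $f\in C^\infty(\Gamma)$,
$$0\le\int_\Gamma e^\psi\Big(|\nabla^\Gamma f|^2-\big(\operatorname{Ric}_{11}+|B|^2-\nabla^2\psi(e_1,e_1)+h_1\big)f^2\Big).$$
Substitute $f=e^{-\psi/2}\phi$ and
$$\nabla^2\psi(e_1,e_1)=-aV-\tfrac1a|\nabla\psi|^2-\Delta_\Gamma\psi-H\psi_1,$$
and integrate by parts. This yields
$$\begin{aligned}&\int_\Gamma\Big(aV+\operatorname{Ric}_{11}+|B|^2+H\psi_1+\tfrac1a\psi_1^2+h_1\Big)\phi^2\\&\qquad\le\int_\Gamma\Big(|\nabla^\Gamma\phi|^2+\phi\langle\nabla^\Gamma\phi,\nabla^\Gamma\psi\rangle-\big(\tfrac1a-\tfrac14\big)\phi^2|\nabla^\Gamma\psi|^2\Big)\le\frac4{4-a}\int_\Gamma|\nabla^\Gamma\phi|^2.\end{aligned}$$
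At each point choose a unit vector $e_2$ tangent to $\Gamma$ that realizes $\rho_\Gamma$. The Gauss equation gives
$$\rho_\Gamma=\operatorname{Ric}_{22}-K_{12}+HB_{22}-|Be_2|^2.$$
Add $\lambda\int_\Gamma\rho_\Gamma\phi^2$ to both sides and apply (6), (7) and (8). We obtain
$$\int_\Gamma\Big(\frac4{4-a}|\nabla^\Gamma\phi|^2+\lambda\rho_\Gamma\phi^2\Big)\ge\int_\Gamma(\delta+\varepsilon h^2-|\nabla h|)\phi^2\ge\frac\delta2\int_\Gamma\phi^2.$$

For $n=3$, taking $\phi=1$ and using Gauss–Bonnet bounds $|\Gamma|$. For $n=4$ the ratio $\frac4{(4-a)\lambda}$ is $\frac43<2$, and for $n=5$ it is $\frac{300}{203}<\frac32$. In these two cases [AX] applies with $m=n-1$. In all cases,
$$|\Gamma|_{\tilde g}\le C_n. \tag{9}$$

**Step 3: counting components.** We return to the induced metric. Fix $R>1$. Take $t_0$ so large that $\{r\le R\}$ lies in one component of $\{t<t_0-L\}$.

Take the component of $\overline\Omega$ containing $\{r\le R\}$, add the bounded components of its complement, and call the result $\Omega'$. By Lemma 7 and Theorem 1, $\partial\Omega'\setminus\partial\Sigma$ has at most $\ell=1+\frac{n(n+1)}2\operatorname{Ind}\Sigma$ components. Each lies in $M$ and satisfies (9). Integrating $\operatorname{div}x^\top=n$ gives
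$$n|\Omega'|\le\ell\,C_n\,e^{n(t_0+L)}.$$
The set $\Omega'\cap\{t<t_0-L\}$ is a union of components of $\{t<t_0-L\}$. Applying (2) to it gives
$$R^{-n}|\{r<R\}|\le e^{-n(t_0-L)}|\Omega'|\le\ell\,C_n\,e^{2nL}/n.$$
This bound does not depend on $R$. ∎

## 5. Proofs of Theorems 2 and 3

The next lemma is the remark made in [MM, §2.2], following Tysk. We include a proof.

**Lemma 9.** *If $3\le n\le6$ and $\Sigma$ has finite index and Euclidean volume growth, then every end of $\Sigma$ is regular.*

*Proof.* Two-sided stable minimal immersions with bounded area ratios satisfy scale-invariant interior curvature estimates. This is [SSY] for $n\le5$ and [B] for $n=6$. Since $\Sigma$ is stable outside a compact set, $|A|\le C/r$.

Let $p_j\in\Sigma$ diverge. The immersions $x/r(p_j)$, based at $p_j$, subconverge smoothly to a proper two-sided stable minimal immersion into $\mathbb R^{n+1}\setminus\{0\}$. The integral in (2) is scale invariant and converges as $R\to\infty$. Hence $\langle x,N\rangle=0$ on the limit, which is therefore a cone over a closed minimal hypersurface of $\mathbb S^n$. Such a stable cone is flat for $n\le6$ [Si]. It follows that
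$$r|A|\to0\quad\text{and}\quad\langle x,N\rangle/r\to0\qquad\text{as }r\to\infty. \tag{10}$$

We now improve the decay. Simons' inequality in the form $|A|\Delta|A|+|A|^4\ge\frac2n|\nabla|A||^2$ [SSY] shows that $f=|A|^{(n-2)/n}$ satisfies $(\Delta+|A|^2)f\ge0$ where $f>0$. By (1),
$$\Delta r^{-\kappa}\le-\kappa(n-2-\kappa)r^{-\kappa-2}\qquad(0<\kappa<n-2).$$
So by (10) there is $R_1$ such that, for all $C,\epsilon>0$, the function
$$w=Cr^{-(n-2)/2}+\epsilon r^{-(n-2)/n}$$
satisfies $(\Delta+|A|^2)w<0$ on $\{r\ge R_1\}$.

Fix $C$ with $f\le Cr^{-(n-2)/2}$ on $\{r=R_1\}$. The quotient $f/w$ tends to $0$ at infinity by (10), and it has no positive interior maximum. Thus $f\le w$. Letting $\epsilon\to0$ gives $|A|=O(r^{-n/2})$.

By (10) we may also assume $|\nabla r|\ge\frac12$ on $\{r\ge R_1\}$. Each component $E$ of this set is then a product, with connected slices $E_\rho=E\cap\{r=\rho\}$. The second fundamental form of $E_\rho/\rho$ in $\mathbb S^n$ tends to $0$. Since $n-1\ge2$, Myers' theorem gives $\operatorname{diam}E_\rho=O(\rho)$. So the oscillation of $N$ on $E_\rho$ tends to $0$.

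Since $n/2>1$, the normal $N$ also converges along the gradient lines of $r$. After a rotation, therefore, $N\to e_{n+1}$ on $E$. By (10), $x_{n+1}=o(r)$.

The projection $E\to\mathbb R^n$ is thus a proper local diffeomorphism over the exterior of a large ball. That exterior is simply connected and $E$ has one end. So the end is a single graph of bounded slope. For $n\ge3$, a minimal graph of bounded slope over an exterior domain is a regular end [Sch, Proposition 3]. ∎

*Proof of Theorem 3.* The ends are regular by Proposition 8 and Lemma 9. Hence the left side of (2) increases to $k|\mathbb S^{n-1}|/n$. By (2), this limit is at least $|\partial\Sigma|/n$. Theorem 1 bounds $k$. ∎

*Proof of Theorem 2.* If $\operatorname{Ind}\Sigma=0$, Theorem 1 gives $k=1$. For $n=2$ it also gives $2\gamma+b\le1$, so $\Sigma$ is an annulus. The unique end is regular, by Theorem 3 in cases (a) and (b) and by hypothesis in case (c). Either part of the Mazet–Mendes theorem now shows that $\Sigma$ is catenoidal. ∎

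## 6. Proof of Proposition 4

### The case $n\ge7$

We use the classical stable cones [Si]. Let $\Sigma$ be the part $\{r\ge1\}$ of the cone over
$$\mathbb S^3\Big(\sqrt{\tfrac3{n-1}}\Big)\times\mathbb S^{n-4}\Big(\sqrt{\tfrac{n-4}{n-1}}\Big)\subset\mathbb S^n.$$
It is an embedded, non-catenoidal exterior FBMH with $|A|^2=(n-1)/r^2$. Integrating $\operatorname{div}(u^2\xi)$, and using (1) and $\langle\xi,\nu\rangle=-1$, gives
$$\int_\Sigma|\nabla u|^2\ge\frac{(n-2)^2}4\int_\Sigma\frac{u^2}{r^2}\qquad\text{for all }u\in C_c^\infty(\Sigma).$$
Since $(n-2)^2/4\ge n-1$ for $n\ge7$, $\Sigma$ is stable.

### The case $n=2$

Fix an integer $d\ge2$. We perturb the $d$-fold cover of the flat example. On $\mathcal Z=[0,\infty)\times(\mathbb R/2\pi d\mathbb Z)$, for a small function $w(t,\theta)$, consider the proper immersion
$$x_w=e^t(\cos w\cos\theta,\ \cos w\sin\theta,\ \sin w).$$
It meets $\partial\mathbb B$ orthogonally if $w_t=0$ at $t=0$. Its area element is
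$$e^{2t}\sqrt{(1+w_t^2)\cos^2w+w_\theta^2}\;dt\,d\theta.$$
So it is minimal exactly when
$$\mathcal M(w):=(\partial_t+1)^2w+w_{\theta\theta}+\mathcal N(w,\partial w,\partial^2w)=0,$$
where $\mathcal N$ is analytic near $0$ and has no constant or linear term.

Put $\beta=1/(2d)$. Since $W^{2,2}(\mathcal Z)$ is a Banach algebra, $\mathcal M$ is a smooth map from a neighbourhood of $0$ in
$$\mathcal X=\{w\in e^{-\beta t}W^{4,2}(\mathcal Z):\ w_t|_{t=0}=0\}$$
to $e^{-\beta t}W^{2,2}(\mathcal Z)$.

We check that its linearization $(\partial_t+1)^2+\partial_\theta^2$ is onto. Split into Fourier modes $e^{i\mu\theta}$, with $\mu\in\frac1d\mathbb Z$.

* For each of the finitely many modes with $|\mu|<1$, both characteristic roots $-1\pm\mu$ are less than $-\beta$. Solving the ODE with zero Cauchy data therefore gives a solution in $\mathcal X$.
* On the closed span of the modes with $|\mu|\ge1$, put $y=e^{\beta t}w$. The operator becomes $(\partial_t+1-\beta)^2+\partial_\theta^2$, with boundary condition $y_t=\beta y$. On the diagonal, the associated bilinear form is
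$$\int_{\mathcal Z}\big(y_t^2+y_\theta^2-(1-\beta)^2y^2\big)+\int_{\{t=0\}}y^2.$$
This is coercive because $\int y_\theta^2\ge\int y^2$. The Lax–Milgram theorem and elliptic regularity give a solution in $\mathcal X$.

The kernel of the linearization in $\mathcal X$ contains
$$\dot w=e^{-t}\big(\cosh(t/d)+d\sinh(t/d)\big)\cos(\theta/d).$$
By the implicit function theorem there are solutions $w_\epsilon=\epsilon\dot w+O(\epsilon^2)$ in $\mathcal X$. They are smooth by elliptic regularity.

These surfaces are stable for small $\epsilon$. Indeed, $W^{4,2}(\mathcal Z)$ embeds in the bounded $C^2$ functions. So the induced metric is $e^{2t}(dt^2+d\theta^2+O(\epsilon))$, and $r|A|\le C|\epsilon|e^{-\beta t}$. Hence
$$Q(u)\ge\frac12\Big(\int_{\mathcal Z}u_t^2+\int_{\{t=0\}}u^2\Big)-C\epsilon^2\int_{\mathcal Z}e^{-2\beta t}u^2.$$
The right side is nonnegative for small $\epsilon$, because
$$u(t,\theta)^2\le2u(0,\theta)^2+2t\int_0^\infty u_t(t',\theta)^2\,dt'.$$

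Finally, for small $\epsilon\ne0$,
$$w_\epsilon(0,0)-w_\epsilon(0,2\pi)=\epsilon\big(1-\cos(2\pi/d)\big)+O(\epsilon^2)\ne0.$$
So the boundary curve winds around the vertical axis and meets one meridian in two distinct points. A round circle separating the poles meets each meridian only once. The boundary is therefore not a round circle, and the image is not catenoidal. ∎
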